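\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{Finite propagation for degenerate diffusive equations\\ in several space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a scalar reaction-convection-diffusion equation in $\R^N$. The flux is only continuous, the diffusivity is an integrable matrix that may degenerate, and the reaction is one-sided Lipschitz. Our main result is an explicit integral condition which is necessary and sufficient for finite speed of propagation. It holds exactly when there are finite traveling supersolutions in all directions; this extends to every dimension a characterization due to Gilding and Kersner. We also characterize the instantaneous shrinking of supports and treat non-Lipschitz sources. An example shows that, for arbitrary reactions and $N\ge2$, the characterization by traveling waves is false.
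\end{abstract}

\section{Introduction}

Solutions of a degenerate parabolic equation may keep a compact support for positive times. The problem of deciding which equations have this property goes back to \cite{OKC}; see \cite{ADS,GKbook,Kal,Vaz} for surveys. In this paper we address it for the bounded nonnegative solutions of
\begin{equation}\label{e:E}
u_t+\dv f(u)=\dv\bigl(D(u)\nabla u\bigr)+h(u),\qquad x\in\R^N,
\end{equation}
where $D(u)$ is a positive semidefinite matrix.

For $N=1$ and $D>0$ the problem is well understood. If $f=h=0$, the propagation is finite exactly when $\int_0D(s)s^{-1}\dd s<\infty$ \cite{OKC,Pel}; convection was included in \cite{DK,Gil}. Gilding and Kersner \cite{GK} then proved, for the complete equation, that the propagation is finite if and only if there is a \emph{finite traveling wave}, that is, one which vanishes on a half-line. This amounts to the solvability of a singular integral equation; see also \cite{MM,Mar}.

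For $N\ge2$, as far as we know, no such characterization was available in the presence of general convection or anisotropy. Energy methods give sufficient conditions under power-like bounds \cite{ADS,DV}. Comparison with planar waves also gives sufficient conditions, as in the recent paper \cite{DGKZ} on Richards' equation. For $u_t=\sum_i(u^{m_i})_{x_ix_i}$, under some restrictions on the exponents, it is shown in \cite{FVV} that the propagation is finite in the slow directions and, if $N\le3$, infinite in the other ones. The obstacle to a general converse is that a planar wave cannot be placed below a compactly supported solution, while \eqref{e:E} has in general no radial solutions.

We solve the problem in every dimension when $g(s)\doteq Ls-h(s)$ is increasing for some $L$. This covers every Lipschitz reaction and every continuous monotone absorption. No doubling, convexity or ellipticity is required, and $f$ need not have bounded variation. The propagation turns out to be finite if and only if, for some $\sigma>0$,
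\[
\int_0^1\frac{\mathrm{d}F_\sigma(s)}{g(s)}+\int_0^1\frac{\tr D(s)\dd s}{\sigma s+\bigl(\int_0^sg\tr D\bigr)^{1/2}}<\infty,
\qquad F_\sigma(s)\doteq\max_{0\le r\le s}\bigl(|f(r)|-\sigma r\bigr).
\]
If this condition fails, then no nontrivial solution has bounded support, not even for a short time. The condition is also equivalent to the existence of finite traveling waves in all directions, provided that the diffusion does not vanish identically in any of them. We have not found an explicit criterion of this generality in the literature even for $N=1$.

We then consider instantaneous shrinking: data that merely vanish at infinity produce compactly supported solutions. This phenomenon was studied in \cite{EK} and, among others, in \cite{BU,KS}. We prove that it occurs exactly when, in addition, $\int_0\mathrm{d}s/g<\infty$. Lastly, we show that the characterization by traveling waves survives for non-Lipschitz sources but, in contrast with \cite{GK}, not for all reactions. For every $N\ge2$ we exhibit an equation with no finite traveling wave, for which small data supported inside the unit ball stay confined forever.

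The necessity of our conditions is read off the distribution function of the solution. As in symmetrization \cite{Tal}, we apply the Cauchy--Schwarz inequality on level sets; however, we use the vector field $x$ in place of the isoperimetric inequality, and this makes the anisotropy harmless. For the sufficiency we construct waves by the first-order reduction of \cite{GK,GKbook}, and we compare them with solutions by the methods of \cite{CP,Pan}.

Section \ref{s:model} fixes the assumptions and collects some tools, which are proved in Appendix \ref{s:A}. The waves are constructed in Section \ref{s:TW}. The main results, Theorems \ref{t:main} and \ref{t:shrink}, are in Section \ref{s:main}. Section \ref{s:h} is about reactions that are not one-sided Lipschitz, and Section \ref{s:app} works out some examples.

\section{The model}\label{s:model}

We write $Q_T\doteq\R^N\times(0,T)$, $B_R\doteq\{|x|<R\}$ and $s_\pm\doteq\max\{\pm s,0\}$; $T$ is always finite and $Q_\infty\doteq\R^N\times(0,\infty)$. The density of the absolutely continuous part of a measure $\mu$ is denoted by $\mu'$. The unknown ranges in $[0,1]$, and throughout the paper we assume
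\begin{itemize}
\item[(f)] $f\in C([0,1];\R^N)$ and $f(0)=0$;
\item[(D)] $D\in L^1((0,1);\R^{N\times N})$ is symmetric and positive semidefinite;
\item[(h)] $h\in C([0,1])$, $h(0)=0$ and $h(1)\le0$.
\end{itemize}
Any bounded nonnegative solution fits this setting, after rescaling it and changing $h$ above its supremum. We set
\[
\tau\doteq\tr D,\qquad S\doteq D^{1/2},\qquad A(s)\doteq\int_0^sD,
\]
and $f_e\doteq f\cdot e$, $D_e\doteq De\cdot e$, $A_e\doteq Ae\cdot e$ for a unit vector $e$. When explicitly stated we also require
\begin{itemize}
\item[(h1)] $s\mapsto h(s)-Ls$ is nonincreasing for some $L>0$.
\end{itemize}
In that case we put $g(s)\doteq Ls-h(s)$, with $L$ so large that $g(s)-s$ is nondecreasing.

Solutions may be discontinuous, so we use the entropy formulation of \cite{CP,Pan}. For $\beta\in C([0,1])$ and $\eta\in C^2([0,1])$ let
\[
S^\beta(s)\doteq\int_0^s\beta S,\qquad f^\eta(s)\doteq\eta'(s)f(s)-\int_0^s\eta''f,\qquad A^\eta(s)\doteq\int_0^s\eta'D.
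\]
We write $\nabla^2:M\doteq\sum_{i,j}\partial_{x_i}\partial_{x_j}M_{ij}$; the divergence of a matrix is taken by rows.

\begin{definition}\label{d:sol}
Let $Q\subseteq\R^{N+1}$ be open and $p\in L^\infty(Q)$. A measurable $u:Q\to[0,1]$ is a \emph{subsolution} (a \emph{supersolution}) \emph{with source $p$} if there is $w\in L^2_{\rm loc}(Q;\R^N)$ such that, in the sense of distributions,
\begin{gather}
\dv S^\beta(u)=\beta(u)\,w,\label{e:chain}\\
\eta(u)_t+\dv f^\eta(u)-\nabla^2:A^\eta(u)+\eta''(u)|w|^2\le\eta'(u)\,p,\label{e:ent}
\end{gather}
for every continuous $\beta$ and every convex nondecreasing (nonincreasing) $\eta\in C^2$. It is a \emph{solution} if it is both. When no source is mentioned, $p=h(u)$. If $Q=Q_T$ or $Q=Q_\infty$, then $u$ has \emph{datum} $u_0$ if \eqref{e:ent} also holds for test functions $\psi\ge0$ that do not vanish at $t=0$, with the initial term $\int\eta(u_0)\psi(\cdot,0)\dd x$.
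\end{definition}

If $f$ and $D$ are smooth, a Lipschitz sub- or supersolution in the sense of distributions satisfies this definition with $w=S(u)\nabla u$, as one sees by testing with $|\eta'(u)|\psi$.

The following facts are essentially contained in \cite{CP,Pan} when $D$ is bounded and $h=0$. Appendix \ref{s:A} adapts the proofs to our assumptions.

\begin{theorem}\label{t:tools}
\begin{enumerate}
\item[(i)] Let $f_n\to f$ uniformly and $D_n\to D$ in $L^1$, and let $u_n$ be subsolutions for $(f_n,D_n)$ with uniformly bounded sources $p_n$. If $u_n\to u$ and $p_n\to p$ in $L^1_{\rm loc}$, then $u$ is a subsolution with source $p$. If the data converge in $L^1_{\rm loc}$, their limit is a datum of $u$. The same holds for supersolutions.

\item[(ii)] Let $u$ be a subsolution with source $p$ and $v$ a supersolution with source $q$. Then
\begin{multline}\label{e:Kato}
\partial_t(u-v)_++\dv\bigl[\one_{\{u>v\}}(f(u)-f(v))\bigr]\\
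-\nabla^2:\bigl[\one_{\{u>v\}}(A(u)-A(v))\bigr]\le\one_{\{u\ge v\}}(p-q)_+ .
\end{multline}
If they are defined in $Q_T$ and have data $u_0$, $v_0$, this holds up to $t=0$ with the initial term $(u_0-v_0)_+$. If moreover $\{u>v\}$ has finite measure, then for a.e.\ $t$
\begin{equation}\label{e:L1}
\int(u-v)_+(t)\dd x\le\int(u_0-v_0)_+\dd x+\iint_{Q_t\cap\{u\ge v\}}(p-q)_+ .
\end{equation}

\item[(iii)] Under {\rm(h1)}, every measurable $u_0:\R^N\to[0,1]$ is the datum of a solution in $Q_\infty$.

\item[(iv)] Assume {\rm(h1)} and let $u$ be a subsolution in $Q_T$ whose datum tends to $0$ at infinity. Then $\{u>k\}$ has finite measure for every $k>0$. If also $u_0\in L^1$, then $u\in L^1(Q_T)$.
\end{enumerate}
\end{theorem}

Uniqueness may fail for a merely continuous flux, see \cite{Pan} and the references there; we never use it.

\section{Finite traveling waves}\label{s:TW}

In this section we introduce the integral condition and construct the corresponding waves.

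\begin{definition}\label{d:tw}
Let $e$ be a unit vector, $c\in\R$, and let $\varphi:(0,\infty)\to[0,1]$ be nonincreasing, not identically zero, and equal to zero near $\infty$. The function $\varphi(x\cdot e-ct)$ is a \emph{finite traveling wave} (a \emph{finite barrier}) in the direction $e$ if it is a solution (a supersolution) in $\{x\cdot e>ct\}$.
\end{definition}

Barriers are needed only because $D_e$ may vanish identically: the equation $u_t=-u$ preserves supports but has no finite traveling wave.

Under (h1) we define
\[
F_\sigma(s)\doteq\max_{0\le r\le s}\bigl(|f(r)|-\sigma r\bigr),\qquad G(s)\doteq\int_0^sg\,\tau,
\]
and consider the following condition.
\begin{itemize}
\item[$(\mathcal F)$] There exists $\sigma>0$ such that
$\displaystyle I_\sigma\doteq\int_0^1\frac{\mathrm{d}F_\sigma}{g}+\int_0^1\frac{\tau\dd s}{\sigma s+\sqrt{G}}<\infty$.
\end{itemize}
If $U$ is nondecreasing and right-continuous with $U(0)=0$, Fubini's theorem gives
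\begin{equation}\label{e:mono}
\int_{(0,\delta]}\frac{\mathrm{d}U}{g}=\frac{U(\delta)}{g(\delta)}+\int_0^\delta U\dd\Bigl(-\frac1g\Bigr).
\end{equation}
Hence the left-hand side is monotone with respect to $U$.

\begin{lemma}\label{l:equiv}
Assume {\rm(h1)}. Condition $(\mathcal F)$ is equivalent to each of the following.
\begin{enumerate}
\item[(i)] For every $\eps>0$ there are $\sigma>0$ and a continuous nondecreasing $W$ on $[0,1]$, with $W(0)=0$, such that
\[
\max\{|f|,\sqrt G\}\le\sigma s+W,\qquad g\tau\dd s\le(\sigma s+W)\dd W,\qquad\int_0^1\frac{\mathrm{d}W}{g}<\eps .
\]
\item[(ii)] There are $\delta,C>0$ and a finite measure $\mu$ on $(0,\delta]$ such that, with $P(s)\doteq\int_{(0,s]}g\dd\mu$,
\[
|f|\le C(s+P),\qquad\tau\le C(s+P)\,\mu'\qquad\hbox{a.e.\ in }(0,\delta).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Assume $(\mathcal F)$. Since $F_\sigma\downarrow0$ as $\sigma\to\infty$, we have $I_\sigma\to0$ by \eqref{e:mono} and dominated convergence. Moreover
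\[
E_\sigma(s)\doteq\int_0^s\frac{g\tau\dd r}{\sigma r+\sqrt G}\ge\frac{G(s)}{\sigma s+\sqrt{G(s)}}\ge\sqrt{G(s)}-\sigma s .
\]
The function $W\doteq F_\sigma+E_\sigma$ satisfies $\int_0^1\mathrm{d}W/g=I_\sigma$, and so (i) holds with $2\sigma$ in place of $\sigma$.

If (i) holds, then (ii) holds with $\mathrm{d}\mu=\mathrm{d}W/g$.

Assume (ii). After multiplying $\mu$ by a constant and decreasing $\delta$, we have $|f|\le\sigma s+P$ in $[0,\delta]$ and $\tau\le(\sigma s+P)\mu'$ a.e., for some $\sigma>0$. Then $F_\sigma\le P$, and \eqref{e:mono} yields $\int_0^\delta\mathrm{d}F_\sigma/g\le\mu((0,\delta])$. Next, write $\tau=\tau_1+\tau_2$ with $0\le\tau_1\le\sigma s\mu'$ and $0\le\tau_2\le P\mu'$. The function $G_2\doteq\int_0^sg\tau_2$ satisfies $G_2\le G$ and $G_2\le P^2$. By \eqref{e:mono} again,
\[
\int_0^\delta\frac{\tau\dd s}{\sigma s+\sqrt G}\le\mu((0,\delta])+2\int_0^\delta\frac{\mathrm{d}\sqrt{G_2}}{g}\le3\mu((0,\delta]).
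\]
The integrals over $[\delta,1]$ are finite, and $(\mathcal F)$ follows.
\end{proof}

In order to apply \eqref{e:L1} to an arbitrary solution we need waves that stay above a positive level $k$. The next result controls their speed and their width; no bound on $f'$ is involved.

\begin{proposition}\label{p:wave}
Let $k\in(0,1)$ and $L,\sigma,\eps>0$. Let $\gamma>0$ and $W\ge0$ be continuous and nondecreasing on $[k,1]$, and set $H(s)\doteq L(s-k)-\gamma(s)$. Assume that $H(1)\le0$ and that, on $[k,1]$,
\begin{equation}\label{e:hyp}
|f|\le\sigma s+W,\qquad\gamma\tau\dd s\le(\sigma s+W)\dd W,\qquad\frac{\sigma k+W(k)}{\gamma(k)}+\int_k^1\frac{\mathrm{d}W}{\gamma}<\eps .
\end{equation}
Let $c\doteq2\sigma+6L\eps$. For every unit vector $e$ there is a nonincreasing $\varphi:\R\to[k,1]$, equal to $1$ on $(-\infty,0]$ and to $k$ on $[3\eps,\infty)$, such that:
\begin{enumerate}
\item[(i)] $v\doteq\varphi(x\cdot e-ct)$ is a supersolution in $\R^{N+1}$ with source $H(v)$;
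\item[(ii)] $v$ is a subsolution in $\{x\cdot e>ct\}$ with source $H(v)+\gamma(k)$;
\item[(iii)] $A_e(\varphi)$ is Lipschitz with constant $c+2\max|f|+3\eps\max|H|$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose first that $f$, $D$, $\gamma$ are smooth and $D$ is positive definite. Let $s=s(y)$ solve
\[
A_e(s)_{yy}=\bigl(cs-f_e(s)\bigr)_y-H(s),\qquad s(0)=k,\quad s_y(0)=0 .
\]
With $\theta\doteq D_e(s)s_y$ and $P(y)\doteq\int_0^y\gamma(s)$, one integration gives
\begin{equation}\label{e:first}
\theta=c(s-k)-f_e(s)+f_e(k)-L\int_0^y(s-k)+P .
\end{equation}
We have $\theta_y(0)=\gamma(k)>0$. Let $(0,Y)$ be the largest interval on which $\theta>0$, $s<1$ and $y<3\eps$, and put $b\doteq3\sigma k+W(k)$. By \eqref{e:hyp} and \eqref{e:first}, on $[0,Y]$ we have
\begin{equation}\label{e:theta}
\theta\ge3L\eps(s-k)+\sigma s+P-W(s)-b,\qquad W(s)+b\le3\eps\gamma(s).
\end{equation}

We regard $P$ as a function of $s$ and claim that $P\le2W+b$. This is true at $s=k$. On an interval where it fails we have $\theta\ge\sigma s+W$, whence $\mathrm{d}P=\gamma D_e\theta^{-1}\dd s\le\mathrm{d}W$. So $P-2W$ cannot increase there, and the claim follows. Integrating by parts as in \eqref{e:mono}, we deduce
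\[
Y=\int_k^{s(Y)}\frac{\mathrm{d}P}{\gamma}\le\frac{2W(k)+b}{\gamma(k)}+2\int_k^1\frac{\mathrm{d}W}{\gamma}<3\eps .
\]
If $\theta(Y)=0$, then $-H(s(Y))=\theta_y(Y)\le0$, that is, $\gamma\le L(s-k)$ at $s(Y)$. But then \eqref{e:theta} gives $\theta(Y)\ge\sigma k>0$. Therefore $s(Y)=1$.

Define $\varphi(\xi)\doteq s(Y-\xi)$ on $[0,Y]$ and extend it by constants. It is $C^1$ at $\xi=Y$ and has a concave corner at $\xi=0$. Since $H(1)\le0$ and $H(k)=-\gamma(k)$, we obtain (i) and (ii); item (iii) follows from \eqref{e:first}.

In the general case we choose smooth $f_n\to f$ uniformly, smooth positive definite $D_n\to D$ in $L^1$, and smooth nondecreasing $\gamma_n\to\gamma$ uniformly with $\gamma_n(1)=\gamma(1)$. For large $n$ they satisfy \eqref{e:hyp} with
\[
W_n(s)\doteq W(s)+\max|f_n-f|+\frac1{\sigma k}\int_k^s|\gamma_n\tr D_n-\gamma\tau| .
\]
A subsequence of the corresponding profiles $\varphi_n$ converges pointwise by Helly's theorem, and we conclude by Theorem \ref{t:tools}(i).
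\end{proof}

\begin{corollary}\label{c:wave}
Assume {\rm(h1)} and $(\mathcal F)$.
\begin{enumerate}
\item[(i)] For every $\eps>0$ there are $c,\tilde L>0$ with this property: for all $k\in(0,1)$ and all $e$ there is a supersolution $v=\varphi_k(x\cdot e-ct)\ge k$ in $\R^{N+1}$, with source $h(v)-\tilde Lk$, such that $\varphi_k=1$ on $(-\infty,0]$ and $\varphi_k=k$ on $[3\eps,\infty)$.
\item[(ii)] There is a finite barrier in every direction, and a finite traveling wave in every direction $e$ such that $A_e(1)>0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $\sigma$ and $W$ from Lemma \ref{l:equiv}(i), with $\eps/2$ in place of $\eps$. Set
\[
\tilde L\doteq L+2\sigma/\eps,\qquad\gamma(s)\doteq\tilde Ls-h(s),\qquad\tilde W(s)\doteq\int_0^s\frac\gamma g\dd W\ge W(s).
\]
We have $\sigma k/\gamma(k)\le\eps/2$ and $\tilde W(k)/\gamma(k)\le\int_0^k\mathrm{d}W/g$. Hence Proposition \ref{p:wave} applies to $\tilde L,\gamma,\tilde W$ for every $k$, with $H=h-\tilde Lk$. This proves (i).

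Along a sequence $k\to0$ the profiles converge to some $\varphi$. Since $\gamma(k)\to0$, the function $\varphi(x\cdot e-ct)$ is a supersolution in $\R^{N+1}$ and a solution in $\{x\cdot e>ct\}$. A shift of $\varphi$ gives a finite barrier. Finally, $A_e(\varphi)$ is continuous by Proposition \ref{p:wave}(iii), so that $\varphi(0^+)>0$ if $A_e(1)>0$.
\end{proof}

\section{Solutions with bounded support}\label{s:main}

This section relates $(\mathcal F)$ to the following two properties of equation \eqref{e:E}.
\begin{itemize}
\item[$(\mathcal B)$] For some $T>0$ there is a nonzero supersolution in $Q_T$ with bounded support.
\item[$(\mathcal W)$] There is a finite barrier in every direction.
\end{itemize}

\subsection{Necessary conditions}

Here we do not assume (h1).

\begin{proposition}\label{p:nec}
If either $(\mathcal B)$ or $(\mathcal W)$ holds, then there are $\delta,C>0$ and a finite measure $\mu$ on $(0,\delta]$ such that, with $P_\pm(s)\doteq\int_{(0,s]}h_\pm\dd\mu$,
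\begin{equation}\label{e:nec}
|f|+P_+\le C(s+P_-),\qquad\tau\le C(s+P_-)\,\mu'\qquad\hbox{a.e.\ in }(0,\delta).
\end{equation}
\end{proposition}

\begin{proof}
In both cases we use, for $0\le\beta\in C_c((0,\delta))$, the entropy
\begin{equation}\label{e:eta}
\eta(s)\doteq-\int\beta(k)\min\{s,k\}\dd k,\qquad\hbox{for which}\quad f^\eta(s)=-\int\beta(k)f(\min\{s,k\})\dd k .
\end{equation}
It satisfies $\eta'(s)=-\int_s^1\beta\le0$ and $\eta''=\beta$. The constants $C$ below do not depend on $\beta$.

\smallskip\noindent
$\bullet$ Assume $(\mathcal B)$, and let $u$ be a nonzero supersolution that vanishes for $|x|\ge R$. Fix $0\le\zeta\in C_c^\infty((0,T))$ with $\iint\zeta u>0$, and define two finite measures on $(0,1]$ by
\[
\mu(E)\doteq\iint_{\{u\in E\}}\zeta(t)\dd x\dd t,\qquad\nu(E)\doteq\iint_{\{u\in E\}}\zeta(t)|w|^2\dd x\dd t .
\]
Let $V(s)\doteq\mu((s,1])$, and choose $\delta$ so small that $V(\delta)>0$ and $\mu((0,\delta])\le V(\delta)/2$.

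The functions $\eta$, $f^\eta$, $A^\eta$, $S^\beta$, $\beta$ and $h$ vanish at $0$. Hence the values of a test function for $|x|>R$ play no role. If $\omega$ is affine and positive in $B_{2R}$, then \eqref{e:ent} tested with $\zeta(t)\omega(x)$ reads
\begin{equation}\label{e:test}
\iint\beta(u)|w|^2\zeta\omega\le\iint\Bigl[\eta(u)\zeta'\omega+\zeta f^\eta(u)\cdot\nabla\omega+\eta'(u)h(u)\zeta\omega\Bigr].
\end{equation}
The first term on the right is at most $C\int\beta(k)k\dd k$. For $\omega=1$ we thus obtain
\begin{equation}\label{e:nu}
0\le\nu\le(Cs+P_--P_+)\dd s\qquad\hbox{on }(0,\delta),
\end{equation}
which contains the bound on $P_+$.

Next we take $\omega=2R\pm x_i$ and drop the left-hand side of \eqref{e:test}. It follows that the continuous function
\[
\Phi(k)\doteq\iint\zeta f(\min\{u,k\})=V(k)f(k)+\int_{(0,k]}f\dd\mu
\]
satisfies $|\Phi(k)|\le C(k+P_-(k))$ in $(0,\delta)$. For $k\le s<\delta$ we infer
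\[
V(\delta)|f(k)|\le C\bigl(s+P_-(s)\bigr)+\tfrac12V(\delta)\max_{[0,s]}|f| .
\]
Taking the maximum over $k$, we get the bound on $|f|$.

At last we test \eqref{e:chain} with the vector field $\zeta(t)x$ and find
\[
\int\beta\,V\tr S\dd s=\iint\zeta\tr S^\beta(u)=-\iint\zeta\,\beta(u)\,w\cdot x\le R\Bigl(\int\beta\dd\mu\Bigr)^{1/2}\Bigl(\int\beta\dd\nu\Bigr)^{1/2}.
\]
By approximation, $\beta$ may be the indicator function of an interval. Lebesgue's differentiation theorem then gives $(V\tr S)^2\le R^2\mu'\nu'$ a.e.\ in $(0,\delta)$. Since $\tau=\tr S^2\le(\tr S)^2$ and $V\ge V(\delta)$, the second inequality in \eqref{e:nec} follows from \eqref{e:nu}.

\smallskip\noindent
$\bullet$ Assume $(\mathcal W)$. We only use the $2N$ coordinate directions $\pm e_i$, and we choose $\delta>0$ smaller than $\varphi(0^+)$ for each of their profiles. Fix one of them, with direction $e$ and speed $c$. By \eqref{e:chain}, $w$ only depends on $\xi=x\cdot e-ct$. The formulas
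\[
\mu_e(E)\doteq|\{\varphi\in E\}|,\qquad\nu_e(E)\doteq\int_{\{\varphi\in E\}}|w|^2\dd\xi
\]
define finite measures on $(0,\delta]$. For the entropy \eqref{e:eta}, the functions that are differentiated in \eqref{e:chain} and \eqref{e:ent} are constant near $\xi=0$ and vanish for large $\xi$. Integrating both relations in $\xi$, we obtain
\[
\int\beta\dd\nu_e\le\int\beta(k)\Bigl[ck-f_e(k)-\int_{(0,k]}h\dd\mu_e\Bigr]\mathrm{d}k,\qquad\int\beta\,Se\dd s=-\int\beta(\varphi)\,w\dd\xi .
\]
Arguing as above we deduce that, a.e.\ in $(0,\delta)$,
\[
0\le\nu_e'\le cs-f_e-\int_{(0,s]}h\dd\mu_e,\qquad D_e=|Se|^2\le\mu_e'\nu_e' .
\]
Let $\mu$ be the sum of the $2N$ measures $\mu_e$. The first inequality, used for all $e=\pm e_i$, bounds $|f|$ by $C(s+P_-)$; it then gives the same bound for $P_+$ and for each $\nu_e'$. Adding the second inequalities completes the proof.
\end{proof}

\subsection{The case of compactly supported data}

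We can now prove the central result of the paper. It shows in particular that $(\mathcal F)$ does not depend on the choice of $L$.

\begin{theorem}\label{t:main}
Assume {\rm(f)}, {\rm(D)}, {\rm(h)} and {\rm(h1)}. Then $(\mathcal F)$, $(\mathcal B)$ and $(\mathcal W)$ are equivalent to one another and to the following property.
\begin{itemize}
\item[$(\mathcal P)$] For every $\eps>0$ there is $c>0$ such that every subsolution in $Q_T$, whose datum vanishes outside a compact convex set $K$, vanishes a.e.\ in $\{\operatorname{dist}(x,K)>\eps+ct\}$.
\end{itemize}
If $A(1)$ is positive definite, they are also equivalent to the existence of a finite traveling wave in every direction.
\end{theorem}

\begin{proof}
Since $h_-\le g$, each of $(\mathcal B)$ and $(\mathcal W)$ implies $(\mathcal F)$ by Proposition \ref{p:nec} and Lemma \ref{l:equiv}. By Corollary \ref{c:wave}(ii), $(\mathcal F)$ implies $(\mathcal W)$; the last assertion follows too, because a finite traveling wave is a finite barrier. Moreover, $(\mathcal P)$ implies $(\mathcal B)$ by Theorem \ref{t:tools}(iii) with $u_0=\one_{B_1}$.

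It remains to deduce $(\mathcal P)$ from $(\mathcal F)$. Let $u$ be a subsolution as in $(\mathcal P)$. Fix $e$, set $m_e\doteq\max_{y\in K}y\cdot e$, and let $v\doteq\varphi_k(x\cdot e-m_e-ct)$ with $\varphi_k$ as in Corollary \ref{c:wave}(i). Then $u_0\le v(\cdot,0)$, and $\{u>v\}\subseteq\{u>k\}$ has finite measure by Theorem \ref{t:tools}(iv). On $\{u\ge v\}$ the difference of the sources is at most $L(u-v)+\tilde Lk$. By \eqref{e:L1} and Gronwall's lemma,
\[
\int_{\{x\cdot e>m_e+3\eps+ct\}}(u(t)-k)_+\dd x\le\int(u-v)_+(t)\dd x\le\tilde L\exp(LT)\,k\,|\{u\ge k\}| .
\]
The right-hand side tends to $0$ with $k$, because $u\in L^1(Q_T)$. Hence $u=0$ a.e.\ in $\{x\cdot e>m_e+3\eps+ct\}$. The speed $c$ does not depend on $e$. Letting $e$ range in a countable dense set of directions, we obtain $(\mathcal P)$ with $3\eps$ in place of $\eps$.
\end{proof}

\subsection{The case of data vanishing at infinity}

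We say that \eqref{e:E} has the \emph{shrinking property} if every solution in $Q_T$ whose datum tends to $0$ at infinity has bounded support in $\R^N\times(t_*,T)$, for all $0<t_*<T$.

\begin{theorem}\label{t:shrink}
Assume {\rm(f)}, {\rm(D)}, {\rm(h)} and {\rm(h1)}. The following are equivalent:
\begin{enumerate}
\item[(i)] equation \eqref{e:E} has the shrinking property;
\item[(ii)] $(\mathcal F)$ holds and $\int_0^1\mathrm{d}s/g<\infty$;
\item[(iii)] $\int_0^1\mathrm{d}\Gamma/g<\infty$, where $\Gamma(s)\doteq s+\max_{[0,s]}|f|+\sqrt{G(s)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $F_\sigma\le F_0$ and $\tau G^{-1/2}\dd s=2g^{-1}\dd\sqrt G$, so (iii) implies (ii). Conversely, Lemma \ref{l:equiv}(i) gives $\Gamma\le(1+2\sigma)s+2W$, so (ii) implies (iii) by \eqref{e:mono}.

\smallskip\noindent
$\bullet$ We prove that (i) implies (ii). A solution with datum $\one_{B_1}$, translated in time, gives $(\mathcal B)$ and hence $(\mathcal F)$. Suppose that $\int_0^1\mathrm{d}s/g=\infty$. For $\delta\in(0,1)$ the solution of $y'=-g(y)$, $y(0)=\delta$, is then positive for all times. Let $u$ be a solution with $u_0\ge\delta$ in a ball $B$ of radius $R\ge1$. We apply \eqref{e:Kato} to $y$, with source $-g(y)$, and to $u$. The right-hand side vanishes, because $h\ge-g$ and $g$ is increasing. Testing with a cutoff function of $B$, we get
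\[
\int_{B'}\bigl(y(t)-u(x,t)\bigr)_+\dd x\le CR^{N-1}\qquad\hbox{for a.e.\ }t<1,
\]
where $B'$ is the concentric ball of radius $R/2$ and $C$ only depends on $N$, $f$, $D$. So $u(t)$ does not vanish in $B'$ if $R$ exceeds some $R(\delta)$. We choose disjoint balls of radii larger than $R(1/n)$, $n\ge2$, which go to infinity, and let $u_0$ equal $1/n$ on the $n$-th ball and $0$ elsewhere. A solution with this datum contradicts (i).

\smallskip\noindent
$\bullet$ We prove that (iii) implies (i). Since $s/g(s)\le\int_0^s\mathrm{d}r/g\to0$, we have $h\le-g/2$ on $[0,k]$ for all small $k>0$. Fix such a $k$. Proposition \ref{p:wave} applies with
\[
\gamma=g-Lk,\qquad H=h,\qquad\sigma=1,\qquad W(s)=\max|f|+\frac1k\int_k^s\gamma\tau,
\]
and a large $\eps$. It provides a speed $c$ and, for each $e$, a profile $\varphi$. Define $k_i\downarrow0$ by $g(k_i)=2^{-i}g(k)$, $i\ge0$, and fix $j\ge1$. Let $\hat h\ge h$ be continuous, equal to $h$ on $[k_j,1]$ and to $0$ at $k_{j+1}$.

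We first construct a comparison function. Let $\varphi_n$, $H_n$ be the approximations in the proof of Proposition \ref{p:wave}. We extend $H_n$ to Lipschitz functions on $[0,1]$ that vanish at $k_{j+1}$ and converge uniformly to $\hat h$. Consider the problem
\begin{equation}\label{e:1d}
v_t+\bigl(f_e(v)-cv\bigr)_\xi=A_e(v)_{\xi\xi}+\hat h(v),\qquad v(\cdot,0)=\varphi,
\end{equation}
and let $v_n$ solve its uniformly parabolic version with $f_n,D_n,H_n,\varphi_n$. The datum $\varphi_n$ is a nonincreasing stationary supersolution. By the classical comparison principle, $k_{j+1}\le v_n\le\varphi_n$ and $v_n$ is nonincreasing in both $\xi$ and $t$. A subsequence therefore converges in $L^1_{\rm loc}$ to a function $v$ with the same monotonicity, and $k_{j+1}\le v\le\varphi$. By Theorem \ref{t:tools}(i), $v(x\cdot e-ct,t)$ is a solution with source $\hat h(v)$ and datum $\varphi(x\cdot e)$.

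For a constant $M\ge1$ we set $t_0\doteq0$, $\xi_0\doteq3\eps$ and
\[
t_{i+1}\doteq t_i+\frac{Mk_i}{g(k_{i+1})},\qquad\xi_{i+1}\doteq\xi_i+\frac{M(1+c)\Gamma(k_i)}{g(k_{i+1})}.
\]
We claim that, if $M$ is a large absolute constant, then
\begin{equation}\label{e:claim}
v\le k_i\quad\hbox{a.e.\ in }\{\xi>\xi_i,\ t>t_i\},\qquad i=0,\dots,j.
\end{equation}
This is clear for $i=0$. Suppose that it holds for some $i<j$ but not for $i+1$. By monotonicity, $k_{i+1}<v\le k_i$ a.e.\ in the rectangle $(\xi_i,\xi_{i+1})\times(t_i,t_{i+1})$. There we have
\[
\hat h(v)\le-\tfrac12g(k_{i+1}),\qquad0\le A_e(v)-A_e(k_{i+1})\le G(k_i)/g(k_{i+1}).
\]
We test \eqref{e:1d} with a fixed nonnegative bump function, rescaled to the rectangle and with integral $1$. For an absolute constant $C_0$ we find
\[
\frac{g(k_{i+1})}2\le C_0\left[\frac{k_i}{t_{i+1}-t_i}+\frac{F_0(k_i)+ck_i}{\xi_{i+1}-\xi_i}+\frac{G(k_i)}{g(k_{i+1})(\xi_{i+1}-\xi_i)^2}\right]\le\frac{3C_0}{M}\,g(k_{i+1}).
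\]
This is impossible if $M>6C_0$, and \eqref{e:claim} is proved.

For $0<s\le k$, the sum of $1/g(k_{i+1})$ over the indices with $k_i\ge s$ is at most $4/g(s)$. Hence, for all $j$,
\[
t_j\le\bar t\doteq4M\int_0^k\frac{\mathrm{d}s}{g},\qquad\xi_j\le\bar\xi\doteq3\eps+4M(1+c)\int_0^k\frac{\mathrm{d}\Gamma}{g}.
\]
Now let $u$ be a solution whose datum tends to $0$ at infinity, and take $R$ such that $u_0\le k$ outside $B_R$. Then $u_0\le\varphi(x\cdot e-R)$. Theorem \ref{t:tools}(iv), \eqref{e:L1} and Gronwall's lemma give $u\le v(x\cdot e-R-ct,t)$. Since $j$ and $e$ are arbitrary, \eqref{e:claim} implies that $u=0$ a.e.\ in $\{t>\bar t,\ |x|>R+\bar\xi+ct\}$. Finally, $\bar t<t_*$ if $k$ is small enough.
\end{proof}

\section{The one-sided Lipschitz condition}\label{s:h}

In this section we examine what remains of Theorem \ref{t:main} without (h1). The null datum may now produce a positive solution, so that $(\mathcal P)$ cannot be expected; we consider minimal solutions instead.

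\begin{lemma}\label{l:min}
Assume either $(\mathcal B)$ or $(\mathcal W)$. Every compactly supported $u_0$ is the datum of a solution in $Q_\infty$ that lies below every supersolution with datum $v_0\ge u_0$.
\end{lemma}

\begin{proof}
The functions $h_j(s)\doteq\min_{0\le r\le s}\bigl(h(r)+j(s-r)\bigr)$ satisfy (h) and (h1), and increase uniformly to $h$. Let $u_j$ be a solution with reaction $h_j$ and datum $u_0$. A supersolution for $h$, or for $h_{j+1}$, is also one for $h_j$. Hence Theorem \ref{t:main} applies to $h_j$, and $u_j$ has bounded support in every $Q_T$. By \eqref{e:L1} and Gronwall's lemma, $u_j\le u_{j+1}$ and $u_j\le v$ for every supersolution $v$ as in the statement. The limit of $u_j$ is the required solution, by Theorem \ref{t:tools}(i).
\end{proof}

\subsection{The case of singular sources}

\begin{theorem}\label{t:source}
Assume that $h(s)\ge-Ls$ for some $L>0$. Then $(\mathcal B)$ and $(\mathcal W)$ are equivalent to each other and to
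\begin{equation}\label{e:source}
\sup_{0<s\le1}\frac{|f(s)|}{s}+\int_0^1\frac{\tau(s)}{s}\dd s+\sup_{0<s\le1}\frac1s\int_0^s\frac{h_+(r)\tau(r)}{r}\dd r<\infty .
\end{equation}
They hold if and only if every compactly supported datum has a solution in $Q_\infty$ whose support is bounded in every $Q_T$.
\end{theorem}

\begin{proof}
Assume $(\mathcal B)$ or $(\mathcal W)$. In Proposition \ref{p:nec} we now have $P_-\le Cs$. Hence $|f|+P_+\le Cs$ and $\tau/s\le C\mu'$ near $0$, and \eqref{e:source} follows.

Conversely, \eqref{e:source} and the bound on $h_-$ give $M$ such that $|f(s)|\le Ms$ and $\int_0^s|h|\tau r^{-1}\dd r\le Ms$. Fix $e$ and let $c\doteq2M+1$. Following \cite{GK}, we consider the equation
\[
\theta(s)=cs-f_e(s)-\int_0^s\frac{hD_e}{\theta}\dd r .
\]
Its right-hand side is a continuous compact map of $\{\theta\in C([0,1]):s\le\theta\le(4M+1)s\}$ into itself, so there is a solution by Schauder's theorem. Define
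\[
X(s)\doteq\int_s^1\frac{D_e}{\theta}\dd r,\qquad J\doteq(0,X(0)),\qquad\varphi(\xi)\doteq|\{s\in(0,1):X(s)>\xi\}| .
\]
Then $X(0)<\infty$, $\varphi=1$ for $\xi<0$ and $\varphi=0$ for $\xi\ge X(0)$.

We check that $\varphi(x\cdot e-ct)$ is a supersolution in $\R^{N+1}$. Let $X_\#$ denote the push-forward by $X$. If $E$ is absolutely continuous, then $E(\varphi)_\xi=-X_\#(E'\dd s)$; moreover, $X_\#(\omega D_e\theta^{-1}\dd s)=\omega(\varphi)\one_J\dd\xi$ whenever $\omega D_e/\theta\in L^1$. Since $Se=0$ where $D_e=0$, these formulas show that \eqref{e:chain} holds with $w=-(\theta Se/D_e)(\varphi)\one_J\in L^2(\R)$. For convex nonincreasing $\eta$ they also give
\[
\eta''(\varphi)|w|^2\dd\xi\le X_\#(\eta''\theta\dd s),\qquad\bigl(A^\eta(\varphi)e\cdot e\bigr)_\xi=-(\eta'\theta)(\varphi)\one_{\{\xi>0\}} .
\]
The function $E\doteq-c\eta+f^\eta\cdot e+\eta'\theta$ is absolutely continuous, with $E'=\eta''\theta-\eta'hD_e/\theta$. Hence the left-hand side of \eqref{e:ent} equals
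\[
E(\varphi)_\xi+\eta'(1)\theta(1)\delta_0+\eta''(\varphi)|w|^2\le\eta'(\varphi)h(\varphi)\one_J\le\eta'(\varphi)h(\varphi),
\]
where $\delta_0$ is the Dirac mass and we used (h). This proves $(\mathcal W)$. By Lemma \ref{l:min}, translates of these barriers confine a solution with any given compactly supported datum. In turn, this implies $(\mathcal B)$.
\end{proof}

In particular, if $h$ is Lipschitz, then $(\mathcal F)$ simply means that $f(s)=O(s)$ and $\int_0^1\tr D(s)s^{-1}\dd s<\infty$.

\subsection{The case of an oscillating reaction}

We now show that some assumption on $h$ is indispensable. Let $N\ge2$, $\kappa\doteq N-1$, and consider
\begin{equation}\label{e:osc}
u_t=\Delta\sqrt u+h(u),\qquad h(z^2)\doteq\kappa\,\vartheta(z)-\tfrac12(\vartheta^2)'(z),\qquad\vartheta(z)\doteq|z\sin\ln z|^{3/4}.
\end{equation}
The function $\vartheta^2$ is $C^1$ on $[0,1]$, and it vanishes together with its derivative at $0$ and at $z_n\doteq\exp(-n\pi)$, $n\ge0$. Thus (f), (D), (h) hold and $h(z_n^2)=0$. Since $h'$ tends to $-\infty$ at each $z_n^2$, it is bounded above on $[\delta,1]$ for every $\delta>0$. Moreover, $\ell(z)\doteq\int_0^z1/\vartheta$ is finite.

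\begin{theorem}\label{t:osc}
Equation \eqref{e:osc} has the following properties.
\begin{enumerate}
\item[(i)] If $R<1$ and $\delta>0$ is small enough, then every $u_0\le\delta\one_{B_R}$ is the datum of a solution in $Q_\infty$ that vanishes for $|x|>1$.
\item[(ii)] If $R>1$ and $\delta>0$, then every supersolution with datum $u_0\ge\delta\one_{B_R}$ is positive almost everywhere.
\item[(iii)] There is no finite barrier, in any direction and with any speed.
\end{enumerate}
In particular, $(\mathcal B)$ holds and $(\mathcal W)$ fails.
\end{theorem}

\begin{proof}
Let $Z$ be Lipschitz with values in $[0,1]$. If $(Z^2)_t-\Delta Z\le p$ in the sense of distributions, then $Z^2$ is a subsolution with source $p$ and $w=\sqrt{2Z}\,\nabla Z$; it suffices to test with $\eta'(Z^2)\psi$. The analogous statement holds for supersolutions.

\smallskip\noindent
(i) Take $n$ with $\ell(z_n)<1-R$. Let $\Phi$ be the inverse of $\ell$ on $[0,\ell(z_n)]$, extended by constants. Then $\Phi\in C^2(\R)$, $\Phi'=\vartheta(\Phi)$ and $\Phi''=\frac12(\vartheta^2)'(\Phi)$. The function $Z\doteq\Phi(1-|x|)$ equals $z_n$ in $B_R$, vanishes outside $B_1$, and satisfies
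\[
\Delta Z+h(Z^2)=\kappa\,\vartheta(Z)\bigl(1-|x|^{-1}\bigr)\le0 .
\]
So $Z^2$ is a stationary supersolution, and Lemma \ref{l:min} gives the claim for $\delta\le z_n^2$.

\smallskip\noindent
(ii) Fix $c>0$ and $0<\lambda<\kappa(1-1/R)$. Let $n$ be so large that $z_n^2<\delta$, $\ell(z_n)<1$ and $2cz_n+\kappa/(R-\ell(z_n))\le\kappa-\lambda$. On $[0,z_n]$ we define
\[
b(z)\doteq\kappa\min\{2z+z_n,\ 4(z_n-z)\},\qquad\Theta\doteq(\vartheta^2+b^2)^{1/2}.
\]
Let $\Psi$ be the inverse of $z\mapsto\int_0^z1/\Theta$, extended by the constants $0$ and $z_n$. Put $Z\doteq\Psi(R+ct-|x|)$ and $U\doteq Z^2$. Where $0<Z<z_n$ we have $|x|\ge R-\ell(z_n)$, and
\[
U_t-\Delta Z-h(U)=\Bigl(2cZ+\frac\kappa{|x|}\Bigr)\Theta-\kappa\vartheta-bb'\le-\lambda\vartheta+b\,(\kappa-b').
\]
If $Z<z_n/2$, then $b'=2\kappa$ and the last expression is at most $-\kappa^2z_n$. If $Z>z_n/2$, it equals $-\lambda\vartheta+20\kappa^2(z_n-Z)$. This is negative for large $n$, since there $\vartheta(Z)\ge((z_n-Z)/4)^{3/4}$. Furthermore, $\Psi$ has a convex corner where it leaves $0$ and is $C^1$ where it reaches $z_n$. Therefore $U$ is a subsolution with source
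\[
p\doteq h(U)-\kappa^2z_n\one_{\{0<Z<z_n/2\}} .
\]

There is a constant $C$ such that
\begin{equation}\label{e:gap}
\bigl(p-h(s)\bigr)_+\le C(U-s)\qquad\hbox{whenever }0\le s\le U.
\end{equation}
Indeed, this is trivial where $Z=0$. Where $0<Z<z_n/2$, it follows from the uniform continuity of $h$. Where $Z\ge z_n/2$, we use the upper bound on $h'$ if $s\ge z_n^2/8$, and the boundedness of $h$ otherwise.

Let $u$ be a supersolution as in (ii). By \eqref{e:L1}, \eqref{e:gap} and Gronwall's lemma we get $u\ge U$. Hence $u>0$ a.e.\ in $\{|x|<R+ct\}$, and $c$ is arbitrary.

\smallskip\noindent
(iii) Suppose that $v=\varphi(x\cdot e-c_0t)$ is a finite barrier, with $\varphi\ge\delta>0$ on $(0,\xi_0)$. Take $U$ as above with $R=2$ and $c>|c_0|$, and move its center to $-2e$, so that $U(\cdot,0)=0$ for $x\cdot e\ge0$. Inequality \eqref{e:Kato} holds for $U$ and $v$ in $\{x\cdot e>c_0t,\ t>0\}$. All of its terms vanish for large $|x|$ and also where $x\cdot e-c_0t<\xi_0$, because there $U<v$. Integrating it and using \eqref{e:gap}, we obtain $U\le v$ in this region. This is impossible for large $t$, since $c>c_0$.
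\end{proof}

For general reactions, then, finite propagation may depend on the size of the initial support. We do not give a criterion in that generality.

\section{Application to power and logarithmic nonlinearities}\label{s:app}

Consider first the equation
\begin{equation}\label{e:power}
u_t+\sum_{i=1}^Nb_i\,(u^{n_i})_{x_i}=\sum_{i=1}^N(u^{m_i})_{x_ix_i}+h(u),
\end{equation}
with arbitrary $m_i,n_i>0$ and $b_i\in\R$. Let $m\doteq\min_im_i$ and $n\doteq\min\{n_i:b_i\ne0\}$, with $n\doteq\infty$ if there is no convection.

\begin{proposition}
Let $p>0$. For equation \eqref{e:power} the following holds.
\begin{enumerate}
\item[(i)] If $h$ is Lipschitz, then $(\mathcal B)$ holds if and only if $m>1$ and $n\ge1$.
\item[(ii)] If $h(u)=-u^p$ with $p<1$, then $(\mathcal B)$ and the shrinking property are both equivalent to $p<\min\{m,n\}$.
\item[(iii)] If $h(u)=u^p(1-u)$, then $(\mathcal B)$ holds if and only if $m>1$, $n\ge1$ and $m+p\ge2$.
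\end{enumerate}
\end{proposition}

\begin{proof}
Near $0$, the functions $\tau$ and $|f|$ are comparable to $s^{m-1}$ and $s^n$. Hence (i) and (iii) follow from Theorem \ref{t:source}. In case (ii), $g$ and $\sqrt G$ are comparable to $s^p$ and $s^{(m+p)/2}$, so the second integral in $(\mathcal F)$ converges exactly when $m>p$. If $n\ge1$, then $F_\sigma=0$ for large $\sigma$. Otherwise $F_\sigma$ is comparable to $s^n$, and by \eqref{e:mono} the first integral converges exactly when $n>p$. Since $\int_0^1\mathrm{d}s/g<\infty$, we conclude by Theorems \ref{t:main} and \ref{t:shrink}.
\end{proof}

Our last example lies on the borderline between the power cases, and its flux may spiral arbitrarily fast at the origin.

\begin{proposition}
Let $\alpha,\beta>0$ and let $\omega:(0,1]\to\R^N$ be continuous with $|\omega|=1$. For the equation
\[
u_t+\dv\bigl(u\,(1-\ln u)^\beta\,\omega(u)\bigr)=\Delta u-u\,(1-\ln u)^\alpha,
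\]
both $(\mathcal P)$ and the shrinking property are equivalent to $\alpha>\max\{2,1+\beta\}$.
\end{proposition}

\begin{proof}
Near $0$, the functions $g$, $\sqrt G$ and $F_\sigma$ are comparable to $s|\ln s|^\alpha$, $s|\ln s|^{\alpha/2}$ and $s|\ln s|^\beta$. The two integrals in $(\mathcal F)$ therefore converge exactly when $\alpha>1+\beta$ and $\alpha>2$, respectively. In that case $\int_0^1\mathrm{d}s/g<\infty$ as well.
\end{proof}

\appendix
\section{Proof of Theorem \ref{t:tools}}\label{s:A}

(i) In operator norm we have $\|S_n-S\|^2\le\|D_n-D\|$, so $S_n\to S$ in $L^2$. Hence $S_n^\beta$, $f_n^\eta$ and $A_n^\eta$ converge uniformly. The entropies $\exp(\pm s)$ show that $w_n$ is bounded in $L^2_{\rm loc}$; let $w$ be a weak limit. Since $\beta(u_n)\to\beta(u)$ in $L^2_{\rm loc}$, identity \eqref{e:chain} passes to the limit. Likewise $\sqrt{\eta''(u_n)}\,w_n\rightharpoonup\sqrt{\eta''(u)}\,w$, and \eqref{e:ent} follows by lower semicontinuity, with or without the initial term.

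\smallskip\noindent
(ii) We double the variables, following \cite{CP,Kru}. Let $u=u(x,t)$ and $v=v(y,t')$, with vector fields $w_u$ and $w_v$, and let $\psi(x,t,y,t')\ge0$ be a test function. Let $\rho_\eps$ be a mollifier supported in $(0,\eps)$, and let $\eta_\eps''=\rho_\eps$ with $\eta_\eps=0$ on $(-\infty,0]$. We write \eqref{e:ent} for $u$ with the entropy $\eta_\eps(\cdot-v)$ and for $v$ with the entropy $\eta_\eps(u-\cdot)$. We normalize the entropy fluxes so that they vanish for $u=v$, and add the two inequalities. As $\eps\to0$, in each of them the entropy and its two fluxes converge boundedly to
\[
(u-v)_+,\qquad\mathcal Q\doteq\one_{\{u>v\}}(f(u)-f(v)),\qquad\mathcal A\doteq\one_{\{u>v\}}(A(u)-A(v)).
\]
Using \eqref{e:chain} first in $x$ and then in $y$, we see that the sum of the dissipation terms is at least
\[
2\int\rho_\eps(u-v)\,w_u\cdot w_v\,\psi=2\int M_\eps:\nabla_x\nabla_y\psi,\qquad M_\eps\doteq\int_0^u\!\!\int_0^v\rho_\eps(s-r)S(s)S(r)\dd r\dd s .
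\]
Since $S\in L^2$, the matrix $M_\eps$ converges boundedly to $A(\min\{u,v\})=A(u)-\mathcal A$. The term $A(u)$ does not depend on $y$ and gives no contribution. With $\nabla_*\doteq\nabla_x+\nabla_y$ we arrive at
\[
\int\Bigl[(u-v)_+(\psi_t+\psi_{t'})+\mathcal Q\cdot\nabla_*\psi+\mathcal A:\nabla_*^2\psi+\one_{\{u\ge v\}}(p-q)_+\psi\Bigr]\ge0 .
\]
We now concentrate $\psi$ on the diagonal in the usual way. The first three coefficients are continuous functions of $(u,v)$, and the last one is an upper semicontinuous function of $(u,v,p,q)$. This gives \eqref{e:Kato}.

Concerning the data, Definition \ref{d:sol} implies
\[
\operatorname*{ess\,lim\,sup}_{t\to0}\int(u(t)-k)_+\,\omega\dd x\le\int(u_0-k)_+\,\omega\dd x
\]
for all $k$ and all $0\le\omega\in L^1$. Approximating $u_0$ by simple functions, as in \cite[Proposition 2.1]{Pan}, we see that $(u(t)-u_0)_+$ tends essentially to $0$ in $L^1_{\rm loc}$. The same holds for $(v_0-v(t))_+$, so \eqref{e:Kato} extends up to $t=0$. To obtain \eqref{e:L1} we use a cutoff function $\zeta(x/R)$; the flux terms are $O(R^{-1}|\{u>v\}|)$ as $R\to\infty$.

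\smallskip\noindent
(iii) Take smooth $f_n$ and smooth positive definite $D_n$ as in (i). Let $h_n$ be the Bernstein polynomials of $h$; they satisfy (h) and (h1) with the same $L$. Suppose first that $u_0\in L^1$. The uniformly parabolic problems with mollified data have classical solutions $u_n$ with values in $[0,1]$. Their solution operators preserve the order and have Lipschitz constant $\exp(Lt)$ in $L^1$. Thus the $u_n$ have a common $L^1$ modulus of continuity in $x$, locally uniformly in time, while $\partial_tu_n$ is bounded in $W^{-2,\infty}$. A subsequence converges in $L^1_{\rm loc}$, and the limit is a solution by (i). For a general $u_0$ we apply this to the data $u_0\one_{B_j}$ along a common subsequence. The resulting solutions increase with $j$, and we use (i) again.

\smallskip\noindent
(iv) We adapt \cite[Proposition 2.2]{Pan}. Let $m\doteq N+1$ and $\eta(t,s)\doteq(s-k\exp(Lt))_+^{m+1}$. Time-dependent entropies are admissible in \eqref{e:ent}, with the additional term $\eta_t$ on the right, as one sees by piecewise linear interpolation in $t$. Since $h(s)\le Ls$, we have
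\[
\eta_t+\eta_sh\le(m+1)L\eta,\qquad|f^\eta|+|A^\eta|\le C\eta^{m/(m+1)}.
\]
Let $\psi\doteq\zeta(x/R)^{2m+2}$, where $\zeta$ is a cutoff function and $R\ge1$. Then $|\nabla\psi|+|\nabla^2\psi|\le CR^{-1}\psi^{m/(m+1)}$, and the inequalities of Young and Gronwall give
\[
\int\eta(t,u(t))\,\psi\dd x\le C\int(u_0-k)_+^{m+1}\dd x+CR^{N-m-1}\qquad\hbox{for a.e.\ }t<T.
\]
Letting $R\to\infty$, we see that $\{u>2k\exp(LT)\}$ has finite measure for every $k>0$. We can now apply \eqref{e:L1} with $v=k\exp(Lt)$ and $q=Lv$, for small $k$. It yields $\int(u-v)_+(t)\dd x\le\exp(Lt)\int u_0\dd x$, and we let $k\to0$. \qed

\end{document}
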